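\documentclass[journal,11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,cite}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exa}{Example}[section]
\newtheorem{rem}{Remark}

\newcommand{\vB}{{\bf B}}
\newcommand{\vH}{{\bf H}}
\newcommand{\vg}{{\bf g}}
\newcommand{\vk}{{\bf k}}
\newcommand{\vr}{{\bf r}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vz}{{\bf z}}
\newcommand{\vzero}{{\bf 0}}
\newcommand{\vone}{{\bf 1}}
\newcommand{\vchi}{{\boldsymbol\chi}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\pQb}{{\bf p}\bar{\mathcal Q}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bbracket}[1]{\llbracket{#1}\rrbracket}
\newcommand{\etal}{\emph{et al.}}

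\begin{document}

\title{Greedy Enumeration of DNA Sequence Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the enumeration of $\ell$-gram profiles of closed words whose
$\ell$-grams lie in a prescribed set. Kiah, Puleo and Milenkovic placed this
count between two quasipolynomials of equal degree and equal period, by
appealing to Ehrhart's theorem and Ehrhart--Macdonald reciprocity. Here, we
give a short self-contained proof of their full statement. Subtracting the
cycles of the restricted de Bruijn graph in a fixed order puts every
nonnegative circulation in a normal form. After one generic shift, both
quasipolynomials can be read from a single finite sum of binomial
coefficients. The argument requires no results on polytopes, no generating
functions and no inclusion-exclusion.
\end{abstract}

\section{Introduction}

A sequencer reports the short substrings of a DNA strand without their
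positions. The capacity of a DNA storage system therefore depends on how many
different collections of substrings can occur. In the model of Kiah, Puleo and
Milenkovic~\cite{KPM}, the substrings have length $\ell$ and must belong to a
set $S$, and a word is observed through its \emph{profile vector}, which lists
their multiplicities. The main enumeration theorem of that paper, restated
below as Theorem~\ref{thm:main}, bounds the number of profile vectors of closed
words from both sides by quasipolynomials in the word length. It determines
their common degree, and it shows that they have the same period, which divides
the least common multiple of the cycle lengths of an associated digraph.

The proof in~\cite{KPM} computes the dimension, the relative interior and the
vertices of a polytope, and then quotes the theorems of Ehrhart~\cite{Ehrhart}
and Macdonald~\cite{Macdonald}. Most of the work lies in these two theorems.
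The simplest proof of them that we know is that of Beck and Sottile~\cite{BS}
(see also~\cite{BR}). It takes as input the existence of a triangulation
without new vertices, derives an identity between rational generating
functions, and relies on the theory of such functions to return to
quasipolynomials. Sam~\cite{Sam} avoids generating functions, but needs a
triangulation, inclusion-exclusion and the M\"obius function of the
triangulation.

The contribution of this paper is a proof that replaces this whole chain by two
short lemmas and a count of compositions. There are two savings. The first
comes from the observation that \emph{whether a positive combination of cycles
is the output of greedy subtraction depends only on which cycles appear in it}.
This takes one paragraph to prove, and it does the work of both the
triangulation theorem and the analysis of the polytope. The second comes from
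\emph{parametrizing nonnegative and strictly negative circulations by the same
map}. Quasipolynomiality, the degree and the equality of the periods then
follow together from one formula. Beyond linear algebra, we use only the fact
that countably many proper affine subspaces cannot cover a nonempty open set
and, to pass from circulations to words, Euler's theorem on closed walks.

Several ingredients are borrowed. Subtracting cycles is the usual proof of flow
decomposition~\cite[Ch.~3]{AMO}. In geometric terms, our greedy sets are the
simplices of a pulling triangulation (see~\cite{Stanley,Sturmfels}), although
we neither use nor need to verify this. The generic shift is the idea of Beck
and Sottile~\cite{BS}, taking fractional parts of coefficients is Ehrhart's
parallelepiped argument, and one counting function for both signs appears
in~\cite{Sam}. For unrestricted $\ell$-grams, Jacquet \etal{}~\cite{JKS} found
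the asymptotic number of profiles analytically. For the closely related
$k$-Abelian equivalence classes, Karhum\"aki \etal{}~\cite{KSZ} obtained the
order of growth by linear algebra, and Cassaigne \etal{}~\cite{CKPW} obtained a
rational generating function from a regular language. These three results do
not give Theorem~\ref{thm:main}.

\section{Profile Vectors and Restricted De Bruijn Graphs}\label{sec:profile}

Our notation follows~\cite{KPM}. Write $\bbracket{q}=\{0,1,\ldots,q-1\}$ and
$[m]=\{1,2,\ldots,m\}$. Inequalities between vectors, strict or not, are
required to hold in every coordinate.

Fix a nonempty set $S\subseteq\bbracket{q}^\ell$, and let $V(S)$ consist of the
prefixes and suffixes of length $\ell-1$ of its members. The \emph{restricted
de Bruijn graph} $D(S)$ has node set $V(S)$ and arc set $S$, each arc leading
from its prefix to its suffix. A \emph{cycle} is the arc set of a closed
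directed walk of positive length that repeats no node before it closes; loops
are included. The indicator vector of a cycle $C$ is $\vchi(C)\in\{0,1\}^S$.

A \emph{circulation} is a vector $\vx\in\RR^S$ whose sum over the arcs entering
any node equals its sum over the arcs leaving that node. Equivalently,
$\vB\vx=\vzero$, where $\vB$ is the signed node-arc incidence matrix. The
\emph{weight} of $\vx$ is $\vone^T\vx$, which may be negative.

Let $n\ge\ell$, and consider words of length $n$ all of whose $\ell$-grams
(substrings of length $\ell$) lie in $S$. The \emph{profile vector} of such a
word records how often each member of $S$ occurs in it. The word is
\emph{closed} if its prefix and suffix of length $\ell-1$ agree. Let
$\pQb(n;S)$ be the set of profile vectors of closed words, and put
\begin{align*}
\F(n;S)&\triangleq\{\vu\in\ZZ^S:\ \vB\vu=\vzero,\ \vone^T\vu=n-\ell+1,\ \vu\ge\vzero\},\\
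\E(n;S)&\triangleq\{\vu\in\ZZ^S:\ \vB\vu=\vzero,\ \vone^T\vu=n-\ell+1,\ \vu>\vzero\}.
\end{align*}
The link between these sets is standard, and we include the argument, which is
also the one in~\cite{KPM}.

\begin{lem}\label{lem:euler}
If $D(S)$ is strongly connected, then
$\E(n;S)\subseteq\pQb(n;S)\subseteq\F(n;S)$.
\end{lem}

\begin{proof}
Closed words of length $n$ correspond to closed walks with $n-\ell+1$ arcs, and
the profile vector counts the uses of each arc. A closed walk leaves each node
as often as it enters, which gives the second inclusion. Given $\vu\in\E(n;S)$,
replace each arc $\vz$ by $u_\vz\ge1$ parallel copies. The result is strongly
connected, with equal in- and out-degree at each node. By Euler's theorem, such
a multidigraph has a closed walk using every arc exactly once. This walk spells
a closed word with profile vector $\vu$.
\end{proof}

A \emph{quasipolynomial} of \emph{degree} $\delta$ is a function
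$\sum_{j=0}^{\delta}c_j(n)n^j$ with periodic coefficients $c_j$ and
$c_\delta\not\equiv0$. Its \emph{period} is the least common period of the
$c_j$. Since a polynomial is determined by any infinite set of its values, a
quasipolynomial is determined on all of $\ZZ$ by its values at large $n$. For
the same reason, its period divides $p$ if and only if it agrees with a
polynomial on each residue class modulo $p$.

As in~\cite{KPM}, $a(n)=\Theta'(b(n))$ means that $a(n)=O(b(n))$ and that, for
some $c>0$ and some integer $\mu\ge1$, we have $a(n)\ge c\,b(n)$ for all large
$n$ with $\mu\mid(n-\ell+1)$. We can now state the theorem, whose proof
occupies Section~\ref{sec:proof}.

\begin{thm}[{Kiah \etal{}~\cite[Thm~III.3]{KPM}}]\label{thm:main}
Assume that $D(S)$ is strongly connected. Put $\delta\triangleq|S|-|V(S)|$ and
$\lambda\triangleq\operatorname{lcm}\{|C|: C\text{ is a cycle of }D(S)\}$.
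For $n\ge\ell$, each of $|\E(n;S)|$ and $|\F(n;S)|$ is a quasipolynomial in $n$
of degree $\delta$. Their periods are equal and divide $\lambda$. Moreover,
$|\pQb(n;S)|=\Theta'(n^{\delta})$.
\end{thm}

\section{Greedy Decompositions and Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

From here on, $D(S)$ is strongly connected. Let $L$ be the real vector space of
circulations and let $\Lambda\triangleq L\cap\ZZ^S$. We have
$\vy^T\vB=\vzero$ exactly when $\vy$ takes equal values at the two ends of each
arc, that is, when $\vy$ is constant. Hence $\vB$ has rank $|V(S)|-1$, and
$\dim L=\delta+1$.

List all cycles in any order as $C_1,C_2,\ldots,C_m$, and set
\[
\vg_i\triangleq\frac{\lambda}{|C_i|}\,\vchi(C_i).
\]
Each $\vg_i$ belongs to $\Lambda$ and has weight $\lambda$.

\subsection{Greedy Decompositions}

Call a set $I\subseteq[m]$ \emph{greedy} if, for every $i\in[m]$ (whether or
not $i\in I$), some arc of $C_i$ lies on none of the cycles $C_j$ with $j\in I$
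and $j>i$. If $I$ is greedy, then each of the vectors $\vg_i$, $i\in I$, is
nonzero on an arc where all the later ones vanish. These vectors are thus
linearly independent, and so
\begin{equation}\label{eq:size}
|I|\le\delta+1.
\end{equation}

\begin{lem}\label{lem:greedy}
Every circulation $\vx\ge\vzero$ has exactly one expression
$\vx=\sum_{i\in I}a_i\vg_i$ in which $I$ is greedy and all $a_i$ are positive
reals. We call it the \emph{greedy decomposition} of $\vx$.
\end{lem}

\begin{proof}
Starting from $\vx$, subtract for $i=1,2,\ldots,m$ in turn the largest multiple
of $\vg_i$ that leaves a nonnegative remainder. From step $i$ onward, the
remainder vanishes on some arc of $C_i$. A nonzero nonnegative circulation is
positive on some cycle, as one sees by following positive arcs until a node
repeats. So the final remainder is zero, and the procedure writes $\vx$ as a
nonnegative combination of the $\vg_i$.

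Now take any expression $\vx=\sum_{i=1}^m a_i\vg_i$ with all $a_i\ge0$. After
its first $i$ terms are subtracted, the remainder is
$\sum_{j>i}a_j\vg_j\ge\vzero$, and $a_i$ was as large as possible exactly when
this remainder vanishes on some arc of $C_i$. Hence the expression is the one
produced by the procedure if and only if $\{j:a_j>0\}$ is greedy.
\end{proof}

\subsection{A Generic Shift}

Following the idea of~\cite{BS}, fix $\vw\in L$ such that
\begin{enumerate}[(W1)]
\item $\vzero<\vw<\vone$;
\item no point of $\vw+\Lambda$ is a linear combination of $\delta$ or fewer of
the $\vg_i$.
\end{enumerate}
Such a vector exists. Every arc lies on a cycle, so a small positive multiple
of $\vg_1+\cdots+\vg_m$ satisfies (W1), and thus (W1) defines a nonempty open
subset of $L$. Condition (W2) excludes only countably many affine subspaces of
dimension at most $\delta$, and these have measure zero in $L$.

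Let $\R$ be the set of nonnegative $\vr\in\vw+\Lambda$ whose greedy
decomposition
\[
\vr=\sum_{i\in I(\vr)}\theta_i\vg_i
\]
has $0<\theta_i<1$ for all $i\in I(\vr)$. The set $\R$ is finite, being a
bounded subset of $\vw+\ZZ^S$. By (W2) and~\eqref{eq:size}, each $I(\vr)$ has
exactly $\delta+1$ elements. For $\vr\in\R$ and $\vk\in\ZZ^{I(\vr)}$, define
\[
\phi(\vr,\vk)\triangleq\vr-\vw+\sum_{i\in I(\vr)}k_i\vg_i\ \in\Lambda .
\]

\begin{lem}\label{lem:bijection}
The map $\phi$ takes the pairs $(\vr,\vk)$ with $\vk\ge\vzero$ bijectively onto
$\{\vu\in\Lambda:\vu\ge\vzero\}$, and the pairs with $\vk<\vzero$ bijectively
onto $\{\vu\in\Lambda:\vu<\vzero\}$.
\end{lem}

\begin{proof}
For $\vu\in\Lambda$, condition (W1) gives
\[
\vu\ge\vzero\iff\vu+\vw\ge\vzero,\qquad
\vu<\vzero\iff\vu+\vw\le\vzero .
\]
If $\vu=\phi(\vr,\vk)$, then $\vu+\vw=\sum_{i\in I(\vr)}(k_i+\theta_i)\vg_i$.
These coefficients are all positive when $\vk\ge\vzero$ and all negative when
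$\vk<\vzero$, so $\vu$ lies in the stated set. By Lemma~\ref{lem:greedy},
applied to $\vu+\vw$ or to its negative, $\vu$ determines $I(\vr)$ and the
numbers $k_i+\theta_i$. Their integer and fractional parts give $\vk$ and
$\vr$. Hence both maps are injective.

Conversely, let $\vu\in\Lambda$ satisfy $\vu\ge\vzero$ (respectively,
$\vu<\vzero$). By Lemma~\ref{lem:greedy}, $\vu+\vw=\sum_{i\in I}a_i\vg_i$ with
$I$ greedy and all $a_i$ positive (respectively, negative). Put
$k_i=\lfloor a_i\rfloor$, so that $\vk\ge\vzero$ (respectively, $\vk<\vzero$).
The vector $\vr=\sum_{i\in I}(a_i-k_i)\vg_i$ lies in $\vw+\Lambda$. By (W2), at
least $\delta+1$ of its coefficients are nonzero, and by~\eqref{eq:size} that
is all of them. Thus $\vr\in\R$, $I(\vr)=I$ and $\vu=\phi(\vr,\vk)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $P(s)\triangleq(s+1)(s+2)\cdots(s+\delta)/\delta!$, with $P=1$ if
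$\delta=0$. Consider the vectors $\vk\in\ZZ^{\delta+1}$ whose entries sum to an
integer $s$. If $s\ge0$, then $\binom{s+\delta}{\delta}=P(s)$ of them satisfy
$\vk\ge\vzero$, and none satisfies $\vk<\vzero$. If $s<0$, then
$\binom{-s-1}{\delta}=(-1)^\delta P(s)$ of them satisfy $\vk<\vzero$, and none
satisfies $\vk\ge\vzero$. So for every $s\in\ZZ$,
\begin{equation}\label{eq:compositions}
\#\{\vk\ge\vzero:\vone^T\vk=s\}
+(-1)^\delta\,\#\{\vk<\vzero:\vone^T\vk=s\}=P(s).
\end{equation}

Define the corresponding count of circulations, for $t\in\ZZ$, by
\[
f(t)\triangleq\#\{\vu\in\Lambda:\vu\ge\vzero,\ \vone^T\vu=t\}
+(-1)^\delta\,\#\{\vu\in\Lambda:\vu<\vzero,\ \vone^T\vu=t\}.
\]
The second term vanishes for $t\ge0$ and the first for $t<0$. Hence $f(0)=1$
and, for $n\ge\ell$,
\begin{equation}\label{eq:EF}
|\F(n;S)|=f(n-\ell+1),\qquad
|\E(n;S)|=(-1)^\delta f\bigl(-(n-\ell+1)\bigr).
\end{equation}
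The weight of $\phi(\vr,\vk)$ is $h_\vr+\lambda\vone^T\vk$, where
$h_\vr\triangleq\vone^T(\vr-\vw)$ is an integer. Therefore,
Lemma~\ref{lem:bijection} and~\eqref{eq:compositions} give
\begin{equation}\label{eq:formula}
f(t)=\sum_{\substack{\vr\in\R\\ h_\vr\equiv t\ (\mathrm{mod}\ \lambda)}}
P\!\left(\frac{t-h_\vr}{\lambda}\right)\qquad\text{for all }t\in\ZZ .
\end{equation}

On a residue class modulo $\lambda$, the range of summation is fixed. So on
each class, $f$ is either zero or a polynomial of degree $\delta$ with positive
leading coefficient. Since $f(0)=1$, the latter holds on the multiples of
$\lambda$; call that leading coefficient $c$. Thus $f$ is a quasipolynomial of
degree $\delta$ whose period divides $\lambda$.

The substitutions $t=\pm(n-\ell+1)$ permute the residue classes modulo any
integer and preserve the degrees of polynomials. By~\eqref{eq:EF}, both
$|\E(n;S)|$ and $|\F(n;S)|$ are therefore quasipolynomials with the same degree
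and the same period as $f$.

Finally, $|\F(n;S)|=O(n^\delta)$, while~\eqref{eq:EF} gives
$|\E(n;S)|=c\,n^\delta+O(n^{\delta-1})$ when $\lambda\mid(n-\ell+1)$.
Lemma~\ref{lem:euler} now yields $|\pQb(n;S)|=\Theta'(n^\delta)$, and the
theorem is proved.\hfill$\square$

\medskip
We close with an illustration and a by-product. Neither is needed for the
proof.

\begin{exa}
For $S=\bbracket{2}^3$ we have $\delta=4$ and $\lambda=12$, and the cycles are
\begin{gather*}
C_1=\{000\},\quad C_2=\{111\},\quad C_3=\{010,101\},\quad C_4=\{001,010,100\},\\
C_5=\{011,110,101\},\quad C_6=\{001,011,110,100\}.
\end{gather*}
The only cycle that later cycles can cover is $C_3$, and covering it takes both
$C_4$ and $C_5$. So a set is greedy unless it contains both $4$ and $5$, and
there are two greedy sets of size five. For each of them, the vectors
$\vchi(C_i)$ form a basis of the group $\Lambda$, so each contributes
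$\prod_i(12/|C_i|)=12\cdot12\cdot6\cdot4\cdot3$ points to $\R$. Varying the
entry on the loop $000$ shows that the integers $h_\vr$ are equidistributed
modulo $12$. Thus~\eqref{eq:formula} has $1728$ terms for every $t$, and
$c=1728/(4!\cdot12^4)=1/288$. This agrees with~\cite{JKS} and
\cite[Table~I]{KPM}.
\end{exa}

\begin{rem}
The derivation of~\eqref{eq:formula} uses only that $\Lambda$ is a group of
integer circulations containing the $\vg_i$, and that the $\vg_i$ are positive
multiples of the $\vchi(C_i)$ with a common weight. Given an integer matrix
$\vH$ and an integer $p\ge1$, we may therefore replace $\Lambda$ by
$\{\vu\in\Lambda:\vH\vu\equiv\vzero\bmod p\}$ and $\lambda$ by $p\lambda$. For
$p\lambda\mid(n-\ell+1)$, the number of $\vu\in\E(n;S)$ with
$\vH\vu\equiv\vzero\bmod p$ is then a polynomial in $n$ of degree $\delta$ with
positive leading coefficient. Taking $\vH$ to be a Varshamov parity-check
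matrix and $p>|S|$ a prime recovers the bound on code sizes
in~\cite[Thm~V.3]{KPM}, for which that paper analyzes a second polytope.
\end{rem}

\end{document}
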